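\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{An Anderson transition in widening random waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Helmholtz equation in a two-dimensional waveguide whose width grows like $z^\alpha$, so that there are infinitely many turning points. One wall is lined with narrow grooves of independent random depths. The disorder has fixed strength, and we use neither a diffusion limit nor the forward scattering approximation. We prove that there is a localization transition at $\alpha=1/3$. For $1/3<\alpha<1/2$, a source radiates power to infinity at almost every frequency, and the absolutely continuous spectrum is $[0,\infty)$. This also holds for every sound soft wall with bounded roughness. For $\alpha<1/3$, the spectrum is almost surely pure point in a frequency range set by the grooves, which can be the whole spectrum. In that range no power is radiated, and the wave field decays like $\exp(-z^{1-3\alpha+o(1)})$.
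\end{abstract}

\section{Introduction}

A basic question about a waveguide with irregular walls is how much of the power of a source it carries to long distances. The standard answer comes from mode coupling theory, in which the wall fluctuations tend to zero while the distance grows \cite{ABG}. Borcea, Garnier and Wood \cite{BGW} extended this theory to waveguides of slowly varying width, where the number of propagating modes changes at turning points; see also \cite{BG}. They treat finitely many turning points and neglect backscattering between them. In that approximation, power sent in the widening direction never returns.

At fixed disorder, two effects compete. Backscattering accumulates and tends to localize the wave, while the widening moves the wave away from the wall. In a guide of width $D$, the first mode has amplitude of order $D^{-3/2}$ near the wall, so perturbation theory gives it a mean free path of order $D^3$. The dominant role of the lowest modes is well known in the physics of rough wires \cite{SFYM,FM}. It suggests that the outcome depends on whether $\int^\infty D^{-3}dz$ converges.

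The rigorous localization results for waveguides with random boundaries that we know of concern the bottom of the spectrum, in guides of bounded width \cite{KS,BV,ACNT}. Transitions driven by a power law are known for decaying random potentials \cite{KLS}, and for antitrees \cite{Sadel}, which have a single propagating channel. A recent preprint \cite{OAI} asserts pure point spectrum for the planar lattice Anderson model at every disorder. It concerns bulk disorder and gives no quantitative bound on the localization length. In our problem the number of channels is unbounded, the disorder is confined to the wall, and we need the sharp power of $D$ in the localization length.

We prove that for $D(z)\sim z^\alpha$ there is a transition at $\alpha=1/3$. The transmission result is deterministic. It uses analyticity in the frequency, in the tradition of \cite{DK,LNS,Den}. The localization result is proved for corrugated walls, with the grooves regarded as ports closed by random loads. Its main ingredient is a determinant inequality, which bounds the exponentially weighted response of such a system by a deterministic Hilbert--Schmidt norm. We estimate that norm with a Rellich identity of the kind used for rough surfaces in \cite{CWM}.

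Exact averaging over Cauchy loads goes back to Lloyd \cite{Lloyd}, and exponential weights are a familiar probe of localization \cite{HN}. The closest statement to our inequality that we know is in \cite{OAI}: closing a port with a Cauchy load does not increase, on average, a quadratic energy of the scattering matrix. Our inequality concerns determinants and yields exponential decay in one step.

Section \ref{s:form} describes the model and states the results. Section \ref{s:trans} proves the transmission theorem. Section \ref{s:ports} reduces a sector of the corrugated waveguide to its ports, and section \ref{s:loc} proves localization. The general theorem on random loads used there is the subject of section \ref{s:abs}. Section \ref{s:sum} is a summary, and the appendices contain two deterministic estimates.

\section{Formulation of the problem}\label{s:form}

We describe the waveguide in section \ref{s:setup} and the wave field in section \ref{s:field}. The results are in section \ref{s:res}.

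\subsection{Setup}\label{s:setup}
The main channel is $\Omega_o=\{(z,r):z>0,\ 0<r<D(z)\}$, where
\begin{equation}\label{e:D}
D\in C^2[0,\infty),\qquad D\ge3,\qquad \lim_{z\to\infty}D(z)=\infty,\qquad \int_0^\infty D'^2\,dz<\infty .
\end{equation}
At wavenumber $k$ there is a turning point each time $kD(z)/\pi$ crosses an integer. We consider three types of walls. Each defines an open set $\Omega\supset\Omega_o$ and a closed subspace $\cV$ of $H^1(\Omega)$.

\begin{itemize}
\item[(R)] \emph{Rough sound soft walls.} The set $\Omega\supset\Omega_o$ is any open subset of $\{z>0,\ -b_o<r<D(z)+b_o\}$, for a constant $b_o$, and $\cV=H^1_0(\Omega)$.

\item[(G)] \emph{Grooves.} Points $0=z_0<z_1<\dots$ divide the half line into cells $I_n=(z_{n-1},z_n)$, with centers $c_n$ and lengths $a_n\le1/2$. Given depths $d_n\ge2$, let
\[
\Omega=\Omega_o\cup\bigcup_n I_n\times(-d_n,0].
\]
The thin vertical sides of the grooves are rigid and the rest of the boundary is sound soft. Thus $\cV$ consists of the functions that vanish at $r=D(z)$, on $\{z=0,\ r>0\}$, and on the bottoms of the grooves.

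\item[(F)] \emph{Filtered grooves.} This is (G) with the added constraint that the trace on each segment $I_n\times\{-1\}$ is constant. Only the plane mode of the groove crosses this segment, as in the usual single mode model of a corrugated wall.
\end{itemize}

In cases (G) and (F) we assume that $d_n+1/a_n$ grows at most polynomially in $z_n$. Let $H$ be the self-adjoint operator in $L^2(\Omega)$ defined by the form $\int|\nabla u|^2$ on $\cV$. Its spectrum is $[0,\infty)$, because $\Omega$ contains arbitrarily large discs.

We need a range coordinate $Z$ that is compatible with the filters. Let $Z=z$ in case (R), and in $\Omega_o$. In the $n$-th groove let
\[
Z=c_n+\operatorname{sgn}(z-c_n)\min\{|z-c_n|,\ (r+a_n/2)_+\}.
\]
In this groove $|\nabla Z|=1$ for $r>-a_n/2$, and $Z=c_n$ below. A Lipschitz weight or cutoff $\varpi(z)$ always acts on $\Omega$ as $\varpi(Z)$. It then preserves the constraints that define $\cV$. For the form $\fa(u,w)=\int(\nabla u\cdot\nabla w-k^2uw)$ we have
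\begin{equation}\label{e:comm}
\fa(\varpi u,w)=\fa(u,\varpi w)+\int\nabla\varpi\cdot(u\nabla w-w\nabla u).
\end{equation}

\subsection{The wave field}\label{s:field}
Fix a source $f\in C_c^\infty(\Omega_o)$ with $f\ge0$ and $f\ne0$. For $\im k>0$ let
\[
p(k)=(H-k^2)^{-1}f,\qquad m(k)=\int fp(k).
\]
Up to normalization, the power radiated at a real wavenumber $k>0$ is $\mathcal P(k)=\im m(k+i0)$. For almost every $k$, it is $\pi$ times the density at $k^2$ of the absolutely continuous part of the spectral measure of $f$.

Let $\varpi=(1+Z)^{-q}$ with $q$ large. Neumann bracketing on rectangles shows that $\varpi(H+1)^{-1/2}$ is in the Schatten class of order four. Moving one factor $\varpi$ through the resolvent with \eqref{e:comm}, we see that $\varpi^2(H+1)^{-1}$ is Hilbert--Schmidt. Two standard theorems then apply.
\begin{itemize}
\item For almost every $\lambda$ with respect to the spectral measure of $H$, there is a generalized eigenfunction $u\ne0$ with $\varpi^2u\in L^2$ \cite{PSW}.
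\item If $B_1,B_2$ are Hilbert--Schmidt, then $B_1(H-\lambda)^{-1}B_2$ has nontangential limits in norm at almost every real point \cite[Section 6.1]{Yaf}. Hence $\varpi^2p(k)$ has a limit in $L^2$ at almost every $k>0$. This defines $p(k)$ for those $k$.
\end{itemize}
The resolvent $(H+1)^{-1}$ maps $\varpi^{-2}L^2$ into $\varpi^{-2}\cV$. So $u$ and $p(k)$ are weak solutions whose local $H^1$ norms grow at most polynomially.

\subsection{Statement of results}\label{s:res}
Let
\[
T(L)=1+\int_0^LD(z)^{-3}dz .
\]

\begin{theorem}\label{t:trans}
Assume \eqref{e:D}, and take any wall of type {\rm(R)}, {\rm(G)} or {\rm(F)}.
\begin{enumerate}
\item If $T(\infty)<\infty$, then $\mathcal P(k)>0$ for almost every $k>0$. In particular, the absolutely continuous spectrum of $H$ is $[0,\infty)$.
\item In general, for almost every $k>0$ and all large $L$,
\[
\|p(k)\|_{L^2(z>L)}\ge\exp\big(-T(3L)\log^2L\big).
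\]
\end{enumerate}
\end{theorem}

By a \emph{random corrugated wall} we mean the following. The depths $d_n$ are independent, with a common density in the Schwartz class. This density is supported in $[2,\infty)$ and is positive on an open interval of length $d_*\in(0,\infty]$. It may have compact support. We fix a compact interval $K\subset(\pi/d_*,\infty)$. The cells are deterministic, and one of two conditions holds:
\begin{itemize}
\item The wall is of type (F), and $a_n=a$ is constant. Here $a\le a_o(K)$, a positive constant that depends only on $K$. This wall is stationary.
\item The wall is of type (G), with $a_n\log z_n\to0$ and $\log(1/a_n)=o(\log z_n)$. An example is $a_n=\log^{-2}(n+10)$.
\end{itemize}

\begin{theorem}\label{t:loc}
Take a random corrugated wall. Assume \eqref{e:D}, $z|D'(z)|\le CD(z)$, and $D(z)\le C(1+z)^\alpha$ with $\alpha<1/3$. Then almost surely $H$ has pure point spectrum in $\{k^2:k\in K\}$, and each eigenfunction $u$ with eigenvalue in this set satisfies
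\begin{equation}\label{e:decay}
\|u\|_{L^2(z>L)}\le\exp\big(-L^{1-3\alpha-\ep}\big)
\end{equation}
for every $\ep>0$ and all large $L$. Almost surely, the same bound holds for $p(k)$ at almost every $k\in K$.
\end{theorem}

For type (G) walls with $d_*=\infty$, the interval $K$ is arbitrary, so the whole spectrum is pure point. Together, the two theorems identify the critical exponent and the exponent of the decay.

\begin{corollary}\label{c:main}
Let $D(z)=D_o(1+z)^\alpha$ with $D_o\ge3$, and take a random corrugated wall. Almost surely:
\begin{enumerate}
\item If $1/3<\alpha<1/2$, the absolutely continuous spectrum is $[0,\infty)$ and $\mathcal P(k)>0$ for almost every $k>0$.
\item If $0<\alpha<1/3$, the spectrum in $\{k^2:k\in K\}$ is pure point. For almost every $k\in K$,
\[
\mathcal P(k)=0,\qquad \|p(k)\|_{L^2(z>L)}=\exp\big(-L^{1-3\alpha+o(1)}\big).
\]
\end{enumerate}
\end{corollary}

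\section{Transport of power by the first mode}\label{s:trans}

We bound the amplitude of the first mode from above at complex $k$, and from below at $k=i$. Analyticity then gives Theorem \ref{t:trans}.

In this section $L$ is a large cell endpoint, and $z_f$ is a fixed cell endpoint beyond the support of $f$. In case (R) every point counts as an endpoint. We denote by $\cO$ a bounded subset of the upper half plane whose closure avoids $0$. Constants may depend on $\cO$, $f$ and the waveguide, but not on $L$. Define the phase and the mode profile
\[
\Phi_L(k)=kL-\frac{\pi^2}{2k}\int_0^L\frac{dz}{D^2},\qquad
y(z,r)=\sqrt{\frac2{D-2}}\,\sin\Big(\frac{\pi(r-1)}{D-2}\Big)1_{\{1<r<D-1\}} .
\]
The normalized amplitudes
\[
v_L(t,k)=e^{-i\Phi_L(k)}\int (y\,p(k))(L+t,r)\,dr,\qquad A_L(k)=\int_0^1v_L(t,k)\,dt
\]
are holomorphic in $k$.

\subsection{Bounds on the amplitude}

\begin{lemma}\label{l:up}
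For $k\in\cO$,
\[
|e^{-i\Phi_L(k)}|^2\,\|p(k)\|^2_{H^1(z>L)}\le e^{CT(L)}\,\frac{\im(km(k))}{\im k}.
\]
\end{lemma}

\begin{proof}
Put $\gamma=-ik$, $\kappa=\im k$ and $\mu=\pi/(D+b)$, where $b$ is a large constant. Let $\tau=(1+\mu^2/|k|^2)^{1/2}$ on $(z_f,L)$ and $\tau=0$ elsewhere, and let $\psi(z)=\kappa\int_0^z\tau$. We test the equation for $p$ with $e^{2\psi}\bar p$, multiply by $\bar\gamma$ and take real parts. This gives
\begin{equation}\label{e:flux}
\kappa\int_\Omega e^{2\psi}\Big(|\nabla p+\tau\gamma p\nabla Z|^2+|k|^2(1-\tau^2|\nabla Z|^2)|p|^2\Big)=\im(km).
\end{equation}

We claim that almost every vertical line with $z_f<z<L$ makes a nonnegative contribution. In case (R), and in $\Omega_o$, the bracket is at least $|p_r|^2-\mu^2|p|^2$. In case (R) the claim is therefore Poincar\'e's inequality, once $b\ge2b_o$.

In the other cases, extend $p|_{r>0}$ linearly so that it vanishes at $r=-b$. Poincar\'e's inequality on $(-b,D)$ gives
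\begin{equation}\label{e:def}
\int_0^D(|p_r|^2-\mu^2|p|^2)\,dr\ge-|p(z,0)|^2/b .
\end{equation}
In the groove, the bracket is at least $|p_r+\tau\gamma Z_rp|^2-\pi^2b^{-2}|p|^2$ for $r>-a_n/2$. It is at least $|p_r|^2+|k|^2|p|^2$ below. By Gronwall's inequality,
\[
\sup_{-1<r<0}|p|^2\le C\int_{-1}^0|p_r+\tau\gamma Z_rp|^2dr+C\int_{-1}^{-1/2}|p|^2dr,
\]
with $C$ independent of $b$. The weight varies by a bounded factor on the line. So for large $b$, the groove compensates the deficit in \eqref{e:def}. This proves the claim.

We may now keep only the region $z>L$ in \eqref{e:flux}. Since $\tau=1+\pi^2/(2|k|^2D^2)+O(D^{-3})$ on $(z_f,L)$, we have $\psi(L)=\im\Phi_L+O(T(L))$. The lemma follows.
\end{proof}

\begin{lemma}\label{l:low}
We have $A_L(i)\ge e^{-CT(L)}$.
\end{lemma}

\begin{proof}
The space $\cV$ is stable under $u\mapsto|u|$, so $(H+1)^{-1}$ preserves positivity. By the maximum principle, $p=p(i)$ is positive in $\Omega_o$. We use a change of drift of Donsker--Varadhan type.

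Let $g=\log(p/y)$ where $y>0$. Let $\zeta(z)$ equal $1$ on $[z_f+1,L]$, vanish outside $[z_f,L+1]$, and be linear on the two remaining intervals. Testing $-\Delta p+p=0$ with $y^2\zeta^2/p$ and using \eqref{e:D}, we get
\[
\int y^2|\zeta\nabla g-\nabla\zeta|^2=\int\big(|\nabla(y\zeta)|^2+y^2\zeta^2\big)\le L+\pi^2\int_0^L\frac{dz}{D^2}+CT(L).
\]
The vector field $\mathbf e=(1,(r-1)D'/(D-2))$ satisfies $\operatorname{div}(y^2\mathbf e)=0$ and $\int y^2\zeta^2|\mathbf e|^2\le L+C$. Integration by parts and Young's inequality give
\[
-\int(\zeta^2)'y^2g=\int y^2\zeta\,\mathbf e\cdot(\zeta\nabla g-\nabla\zeta)\ge-L-\frac{\pi^2}2\int_0^L\frac{dz}{D^2}-CT(L).
\]
The part of the left side over $[z_f,z_f+1]$ is a finite constant. Over $[L,L+1]$, the function $-(\zeta^2)'y^2$ is a probability density bounded by $2y^2$. Jensen's inequality yields
\[
2\int_L^{L+1}\!\!\int yp\,dr\,dz\ge e^{i\Phi_L(i)-CT(L)}.\qedhere
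\]
\end{proof}

\subsection{The radiated power}

\begin{proof}[Proof of Theorem \ref{t:trans}]
Suppose $T(\infty)<\infty$. By Lemma \ref{l:up}, the maps $k\mapsto v_L(\cdot,k)\in L^2(0,\infty)$ are locally bounded, uniformly in $L$. Along a sequence $L\to\infty$ they converge weakly, at every $k$ with $\im k>0$, to a holomorphic map $v$.

Test the equation with $\chi(z-L)y$, where $\chi\in C_c^\infty(0,\infty)$. We obtain
\[
\Big|\int v_L(\chi''+k^2\chi)\,dt\Big|\le C|e^{-i\Phi_L}|\,\|p\|_{H^1(z>L)}\|\nabla y\|_{L^2(z-L\in\operatorname{supp}\chi)} .
\]
The last factor tends to zero by \eqref{e:D}. Thus $v_{tt}+k^2v=0$, and $v=A(k)e^{ikt}$ with $A$ holomorphic. Lemma \ref{l:low} gives $A(i)>0$. Since $\|v\|^2=|A|^2/(2\im k)$, Lemma \ref{l:up} gives
\[
|A(k)|^2\le C\im(km(k)),\qquad k\in\cO .
\]
If $\mathcal P$ vanished on a set of positive measure, then $A$ would have nontangential limit zero on such a set. By the Luzin--Privalov theorem \cite{Koo}, $A$ would vanish identically. This proves statement 1.

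For statement 2, fix a compact interval $I\subset(0,\infty)$. Let $\cO$ be an open triangle containing $i$, whose base lies in $(0,\infty)$ and contains $I$ in its interior. Let $\sigma$ be its harmonic measure at $i$.

By polarization, $ke^{i\Phi_L}A_L$ is a linear combination of four Herglotz functions of $k$, whose values at $i$ are bounded uniformly in $L$. Each such function $h$ satisfies $|h|^{1/2}\le\sqrt2\re\sqrt{-ih}$. Hence $A_L$ belongs to the Hardy class of $\cO$ with exponent $1/2$, and $\int\log_+|A_L|\,d\sigma\le C$ over the base. On the other two sides, Lemma \ref{l:up} gives $\log_+|A_L|\le CT(L)+C|\log\im k|$.

We combine these bounds with Lemma \ref{l:low} and the inequality $\log|A_L(i)|\le\int\log|A_L|\,d\sigma$, and find
\[
\int_I\log_-|A_L(k)|\,dk\le CT(L).
\]
Let $\bar z_j$ be the first cell endpoint after $2^j$. By the Borel--Cantelli lemma, for almost every $k\in I$ we have $\log_-|A_{\bar z_j}(k)|\le j^{3/2}T(\bar z_j)$ for all large $j$. Finally, if $2^{j-1}<L\le2^j$, then $\|p(k)\|_{L^2(z>L)}\ge|A_{\bar z_j}(k)|$ and $\bar z_j\le3L$.
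\end{proof}

\section{Port decomposition and coupling}\label{s:ports}

We now turn to corrugated walls. Section \ref{s:data} describes the field in a sector by two numbers per groove. Section \ref{s:coup} estimates how the main channel couples these numbers. Nothing in this section depends on the depths. All functions are real, and $k\in K$.

\subsection{Port data}\label{s:data}
A \emph{sector} is an interval $J=(z_-,z_+)$ made of $N$ consecutive cells. Let $W=\max_JD$, and assume that $\min_JD\ge W/C_o$. Constants in $\lesssim$ depend only on $K$ and $C_o$. We assume that $W$ is large, and that $a_n\le a_o(K)$ in $J$. The constant $a_o(K)$ is chosen in appendix \ref{a:obs}, and we also require $a_o\max K\le1/2$.

Let $\Omega_J=\Omega\cap\{z\in J,\ r>-1\}$. Let $\cV_J$ consist of the $w\in H^1(\Omega_J)$ that vanish at $r=D(z)$ and on $\{z=z_\pm,\ r>0\}$, and have constant trace on each $I_n\times\{-1\}$. We write this constant as $a_n^{-1/2}\xi_n(w)$. Consider $u\in\cV_J$ satisfying
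\begin{equation}\label{e:port}
\fa(u,w)=-\sum_n\eta_n\xi_n(w)+\int Fw+\int_{r<0}G\cdot\nabla w\qquad\text{for all }w\in\cV_J .
\end{equation}
The integrals are over $\Omega_J$, and the \emph{source} $(F,G)$ is square integrable. The \emph{port data} are $X=(X_n)\in\RR^{2N}$, where $X_n=(\xi_n(u),\eta_n)$. They represent the pressure and the flux at depth one.

An \emph{admissible weight} is a function $\phi$ on $J$ with $|\phi'|,|\phi''|\le s$, where $s\le W^{-3}$. A function $\phi$ acts on port data by multiplying $X_n$ by $\phi(c_n)$. The next lemma, proved in appendix \ref{a:obs}, shows that the port data control the field.

\begin{lemma}\label{l:obs}
Let $u$ satisfy \eqref{e:port}, and let $\phi$ be admissible. Put $U=e^\phi u$, $x=|e^\phi X|$ and $\cS=\|e^\phi F\|+\|e^\phi G\|$. Then
\[
\|U\|_{H^1(r<1)}\lesssim x+\cS,\qquad \|U_r\|\lesssim W^{1/2}x+W\cS,\qquad \|U\|_{H^1}\lesssim W^{3/2}x+W^2\cS .
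\]
\end{lemma}

\subsection{Coupling through the main channel}\label{s:coup}
Let $\Lambda=\Lambda_J(k)$ be the space of port data of the solutions of \eqref{e:port} with zero source. By Lemma \ref{l:obs}, the data determine the solution. Since $\fa$ is symmetric, the symplectic form
\[
\omega(X,X')=\sum_n(\xi_n\eta_n'-\eta_n\xi_n')
\]
vanishes on $\Lambda$.

Let $\Xi\subset\RR^N$ be the space of vectors $\xi$ of the solutions with $\eta=0$ and zero source. By the Fredholm alternative, the attainable vectors $\eta$ form $\Xi^\perp$. Thus $\dim\Lambda=N$, and $\Lambda$ is Lagrangian.

For $0\le t\le1$ define the bilinear form
\begin{equation}\label{e:B}
B_t(x,x')=\omega(\phi x,x'),\qquad x\in e^{t\phi}\Lambda,\quad x'\in e^{-t\phi}\Lambda .
\end{equation}
Both spaces carry the Euclidean norm of $\RR^{2N}$. The following estimate, proved in appendix \ref{a:coup}, is the origin of the exponent $1/3$ in Theorem \ref{t:loc}.

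\begin{lemma}\label{l:HS}
If $|J|\ge W^3$, $|D'|\le W^{-2}$ on $J$, and $\phi$ is admissible, then
\[
\sup_{0\le t\le1}\|B_t\|_{\HS}^2\lesssim s^2NW^3 .
\]
\end{lemma}

\section{Localization of power in the waveguide}\label{s:loc}

In section \ref{s:prob} we bound the random response of a sector. In section \ref{s:det} we convert this bound into an estimate for solutions, and in section \ref{s:pp} we prove Theorem \ref{t:loc}.

Fix $\ep>0$ with $3\alpha+9\ep<1$. Let $L$ be a large power of two, and put
\[
\delta=L^{-\ep},\qquad s=L^{-3\alpha-5\ep},\qquad L_1=L^{3\alpha+6\ep},\qquad L_2=L^{3\alpha+8\ep}.
\]
All sectors in this section lie in $[L,16L]$. They satisfy the assumptions of section \ref{s:data} with a fixed $C_o$, as well as
\[
W\le CL^\alpha,\qquad |D'|\le W^{-2},\qquad N\le|J|L^\ep\le L^2 .
\]
A sector is \emph{short} if $L_1\le|J|\le L_1+1$. Its \emph{center} $z_c$ is a cell endpoint nearest to its midpoint.

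\subsection{The random loads}\label{s:prob}
The horizontal mean of a solution in the $n$-th groove is proportional to $\sin k(r+d_n)$. So its port data lie on the line
\[
\ell_n(k)=\RR\,(\sin\theta_n,\ k\cos\theta_n),\qquad\theta_n=k(d_n-1).
\]
Let $\cL=\bigoplus_n\ell_n(k)$, and let $\cG_\phi$ be the projection of $\RR^{2N}$ onto $e^\phi\Lambda$ along $\cL$. We set $\|\cG_\phi\|=\infty$ if these spaces are not transversal.

Let $M\ge16$ be a large absolute constant. A sector is \emph{nonresonant} at $k$ if $\|\cG_0\|\le L^{M-3}$. A short sector is a \emph{barrier} at $k$ if
\[
\|\cG_\phi\|\le L^{M-3}\qquad\text{for}\qquad\phi(z)=-s\sqrt{1+(z-z_c)^2}.
\]
Both events depend only on the depths in the sector.

\begin{lemma}\label{l:prob}
For large $L$ and every $k\in K$, each short sector is a barrier with probability at least $1/2$. Each sector is nonresonant with probability at least $1-L^{7-M}$.
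\end{lemma}

\begin{proof}
Since $\pi/k<d_*$, the density $\varrho$ of $\theta_n$ on $\RR/\pi\mathbb Z$ is bounded below. It has bounded derivatives of every order, and all these bounds are uniform in $k\in K$. Let $|\partial|$ be the operator that multiplies $e^{2ij\theta}$ by $|j|$. For a fixed integer $q$ and small $\delta$, the function
\[
\varrho_\delta=\sum_{l<q}\frac{(\delta|\partial|)^l}{l!}\varrho
\]
is a probability density. Moreover $\|e^{-\delta|\partial|}\varrho_\delta-\varrho\|_\infty\le C_q\delta^q$, because $0\le1-e^{-x}\sum_{l<q}x^l/l!\le x^q$ for $x\ge0$.

The kernel of $e^{-\delta|\partial|}$ is a Poisson kernel. It is the law of the angle of a uniformly distributed line after multiplication by $\operatorname{diag}(t^{-1/2},t^{1/2})$, where $t=\tanh(\delta/2)$. Taking $q$ large, we can therefore arrange that, outside an event of probability $L^{-M}$,
\[
\ell_n=S_n\ell_n^\circ\quad\text{for all cells in }J,\qquad\det S_n=1,\qquad\|S_n\|^2\lesssim\delta^{-1}.
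\]
Here the $\ell_n^\circ$ are independent uniform lines, independent of $S=\bigoplus_nS_n$.

The map $S$ preserves $\omega$ and commutes with $\phi$. We condition on $S$ and apply Theorem \ref{t:abs} to the Lagrangian space $S^{-1}\Lambda$ and the lines $\ell_n^\circ$. Call the resulting projection $\cG^\circ_\phi$. When the coupling succeeds, $\cG_\phi=S\cG_\phi^\circ S^{-1}$, and so $\|\cG_\phi\|\le L\|\cG_\phi^\circ\|$.

The bound \eqref{e:weg} gives $\PP(\|\cG_0^\circ\|>L^{M-4})\le L^{6-M}$, which proves the second assertion. For a short sector, \eqref{e:main} and Lemma \ref{l:HS} give
\[
\EE\log\|\cG_\phi^\circ\|\le O(\delta^{-2}s^2NW^3)+C\log(2N)\le O(L^{-\ep})+3C\log L,
\]
where $C$ is absolute. Since $\|\cG^\circ_\phi\|\ge1$, Markov's inequality gives $\PP(\|\cG_\phi^\circ\|>L^{M-4})\le1/4$ if $M$ is large enough.
\end{proof}

\subsection{Decay across a sector}\label{s:det}
Almost surely, for all large $L$, every groove in $[0,16L]$ has depth at most $L$. We work on this event. Let $[u]_z$ denote the $H^1$ norm of $u$ on $\{|Z-z|<2\}$.

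\begin{lemma}\label{l:det}
Let $k,k'\in K$ with $|k-k'|\le L^{-M}$. Let $u$ be a real weak solution of $Hu=k'^2u$ in $\{z>L/2\}$. For large $L$:
\begin{enumerate}
\item If $J$ is a barrier at $k$, then $[u]_{z_c}\le e^{-L^\ep/3}\max_\pm[u]_{z_\pm}$.
\item If $J$ is nonresonant at $k$, then $[u]_z\le2L^M\max_\pm[u]_{z_\pm}$ for $z_-+3\le z\le z_+-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each groove, let $u^\perp$ be $u$ minus its horizontal mean, and let $Q_n=I_n\times(-1/2,-1/4)$. In case (F), $u^\perp$ vanishes below the filter, because $k'<\pi/a_n$. We put $u^\flat=u$.

In case (G), $u^\perp$ is a sum of modes with profiles $\sinh\kappa_j(r+d_n)$, where $\kappa_j\ge3j/a_n$. Hence
\begin{equation}\label{e:ev}
\|u^\perp\|_{H^1(I_n\times(-d_n,-3/4))}\lesssim e^{-1/(2a_n)}\|u\|_{L^2(Q_n)}\le L^{-M}\|u\|_{L^2(Q_n)},
\end{equation}
because $a_n\log z_n\to0$. We put $u^\flat=u-\rho(r)u^\perp$, where $\rho$ is smooth, equals $1$ for $r\le-1$, and vanishes for $r\ge-3/4$.

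Let $\chi$ be a smooth cutoff supported in $J$, equal to $1$ at distance at least one from $z_\pm$. Let $\phi$ be the barrier weight for statement 1, and $\phi=0$ for statement 2. Set
\[
U=e^\phi\chi u^\flat,\qquad E=\sum_\pm e^{\phi(z_\pm)}[u]_{z_\pm}.
\]
By \eqref{e:comm} and \eqref{e:ev}, the function $\chi u^\flat\in\cV_J$ satisfies \eqref{e:port} at wavenumber $k$. Its port data $X_n$ lie in $\ell_n(k')$, and its weighted source has size
\begin{equation}\label{e:src}
\cS\lesssim E+L^{-M}\|U\|_{H^1(\Omega_J)} .
\end{equation}
Here the term of \eqref{e:comm} containing $w_z$ is integrated by parts in $r>0$.

Let $v$ be the source free solution with data $X'\in\Lambda$. The symmetry of $\fa$, and Lemma \ref{l:obs} with weight $-\phi$, give
\[
|\omega(X,X')|=\Big|\int Fv+\int_{r<0}G\cdot\nabla v\Big|\lesssim\cS\,W^{3/2}|e^{-\phi}X'| .
\]
The $\omega$-orthogonal complement of $e^{-\phi}\Lambda$ is $e^\phi\Lambda$. Therefore $\dist(e^\phi X,e^\phi\Lambda)\lesssim W^{3/2}\cS$. The lines $\ell_n(k)$ and $\ell_n(k')$ make an angle $O(L^{1-M})$, so $\dist(e^\phi X,\cL)\lesssim L^{1-M}|e^\phi X|$. Splitting $e^\phi X$ with $\cG_\phi$ and $1-\cG_\phi$, we get
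\[
|e^\phi X|\lesssim L^{M-3}\big(W^{3/2}\cS+L^{1-M}|e^\phi X|\big).
\]
The last term can be absorbed. Since $W^3\le L$, Lemma \ref{l:obs} then gives $\|U\|_{H^1(\Omega_J)}\lesssim L^{M-2}\cS$. Using \eqref{e:src} and absorbing again, we obtain $\|U\|_{H^1(\Omega_J)}\lesssim L^{M-2}E$.

Below depth one, the $H^1$ norm of $u$ in the $n$-th groove is $\lesssim L^{1/2}\|u\|_{L^2(Q_n)}$. Thus $\|e^\phi\chi u\|_{H^1(\Omega)}\le L^ME$. Both statements follow, since $sL_1=L^\ep$.
\end{proof}

\subsection{Pure point spectrum}\label{s:pp}
We pass from one frequency to all frequencies by excluding double resonances, as in multiscale analysis \cite{FMSS,vDK}.

\begin{proof}[Proof of Theorem \ref{t:loc}]
Choose a grid in $K$ with spacing $L^{-M}$. Divide $[L,16L]$, apart from negligible end pieces, into consecutive short sectors. We exclude two bad events.

The first is that, at some grid point, some run of $\lceil L^\ep\rceil$ consecutive short sectors contains no barrier. By independence and Lemma \ref{l:prob}, it has probability $O(L^{M+1}2^{-L^\ep})$.

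For the second, let $H_L$ be the operator on the part of $\Omega$ to the left of the last cell endpoint before $2L$, with a Dirichlet condition on the cut. By Neumann bracketing, $H_L$ has at most $L^3$ eigenvalues below $(\max K)^2+1$. We \emph{mark} the grid points within $2L^{-M}$ of the square roots of these eigenvalues. The marks are independent of the depths in $[3L,16L]$, and this interval contains at most $L^4$ sectors. The second bad event is that one of these sectors is resonant at a marked point. It has probability $O(L^{14-M})$.

Both probabilities are summable over powers of two. So almost surely neither event occurs for large $L$.

Let $u\ne0$ be a real, polynomially bounded generalized eigenfunction with wavenumber $k'\in K$. Let $k$ be the grid point nearest to $k'$. There is a barrier at $k$ in $[L,3L/2]$, and Lemma \ref{l:det} gives $[u]_{z_c}\le e^{-L^\ep/4}$ for large $L$. Let $\chi$ decrease from $1$ to $0$ on $[z_c-1,z_c+1]$. By \eqref{e:comm},
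\[
\|(H_L+1)^{-1/2}(H_L-k'^2)\chi u\|\le Ce^{-L^\ep/4},
\]
while $\|\chi u\|$ is bounded below for large $L$. Thus $H_L$ has an eigenvalue within $O(e^{-L^\ep/4})$ of $k'^2$, and $k$ is marked.

Now let $z\in[4L,15L]$. On each side of $z$ there is a barrier at $k$ that lies within distance $L_2$ of $z$, and whose center is at distance at least $3$ from $z$. The sector between the two centers is nonresonant at $k$. The two parts of Lemma \ref{l:det} give
\[
[u]_z\le2L^Me^{-L^\ep/3}\sup_{|z'-z|\le L_2}[u]_{z'}\le e^{-1}\sup_{|z'-z|\le L_2}[u]_{z'} .
\]
Starting from $z\in[6L,12L]$, we can iterate this $\lfloor L/L_2\rfloor$ times. The polynomial bound on $u$ then yields
\[
[u]_z\le\exp\big(-\tfrac12L^{1-3\alpha-8\ep}\big),\qquad 6L\le z\le12L .
\]
These intervals cover a half line, so \eqref{e:decay} holds with $9\ep$ in place of $\ep$. We let $\ep$ tend to zero along a sequence.

Hence every polynomially bounded generalized eigenfunction with wavenumber in $K$ is square integrable. By section \ref{s:field}, the spectral measure in $\{k^2:k\in K\}$ is carried by the eigenvalues, so it is pure point.

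Finally, fix $k'\in K$, and also mark the grid point nearest to it. The same iteration then applies, almost surely, to the real and imaginary parts of $p(k')$ whenever this boundary value exists. Fubini's theorem gives the last assertion.
\end{proof}

\section{Random load theorem}\label{s:abs}

This section contains the finite dimensional theorem used in Lemma \ref{l:prob}. It holds for any lossless reciprocal system with $N$ ports.

Write $\RR^{2N}=\bigoplus_{n=1}^N\RR^2$, with the form $\omega$. Let $\ell_n\subset\RR^2$ be independent, uniformly distributed lines, with unit normals $\nu_n$. Define $\Theta:\RR^{2N}\to\RR^N$ by $(\Theta x)_n=\nu_n\cdot x_n$, so that $\ker\Theta=\cL=\bigoplus_n\ell_n$. Let $\phi$ act on the $n$-th plane as a real scalar $\phi_n$.

\begin{theorem}\label{t:abs}
Let $\Lambda\subset\RR^{2N}$ be a deterministic Lagrangian subspace. The projection $\cG_\phi$ onto $e^\phi\Lambda$ along $\cL$ exists almost surely, and
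\begin{equation}\label{e:main}
\EE\log\|\cG_\phi\|\le\sup_{0\le t\le1}\|B_t\|^2_{\HS}+C\log(2N).
\end{equation}
Here $B_t$ is given by \eqref{e:B}, and $C$ is an absolute constant. Moreover,
\begin{equation}\label{e:weg}
\PP(\|\cG_0\|>\lambda)\le N/\lambda,\qquad\lambda\ge1 .
\end{equation}
\end{theorem}

\begin{proof}
Let $Y_0$ and $Y$ be $2N\times N$ matrices whose columns are orthonormal bases of $\Lambda$ and $e^\phi\Lambda$. Define
\[
\Psi(t)=\tfrac12\log\det(Y_0^Te^{2t\phi}Y_0)-t\sum_n\phi_n .
\]
Since $\Theta e^\phi=\operatorname{diag}(e^{\phi_n})\Theta$, we have $|\det\Theta Y|=e^{-\Psi(1)}|\det\Theta Y_0|$. By statement 2 of Lemma \ref{l:detineq} below, $\Theta Y$ is almost surely invertible and
\begin{equation}\label{e:mean}
\EE\log|\det\Theta Y|=-N\log2-\Psi(1).
\end{equation}
Also $\cG_\phi=Y\Gamma$, where $\Gamma=(\Theta Y)^{-1}\Theta$. So $\|\cG_\phi\|=\|\Gamma\|=\|(\Theta Y)^{-1}\|$, and \eqref{e:weg} follows from the same statement.

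Take unit vectors $x\in\RR^N$ and $y\in\RR^{2N}$, and a number $\tau\in[-1,1]$. The columns of $Y+\tau yx^T$ span a parallelepiped of volume at most $2$. Moreover,
\[
\det\Theta(Y+\tau yx^T)=(1+\tau x^T\Gamma y)\det\Theta Y .
\]
Statement 1 of Lemma \ref{l:detineq} and \eqref{e:mean} give
\[
\EE\log|1+\tau x^T\Gamma y|\le\Psi(1)+\log2 .
\]
We average over uniformly distributed $\tau$, $x$ and $y$. For real $c$, the mean of $\log|1+\tau c|$ is at least $\log|c|-1$. The mean logarithm of the modulus of one coordinate of a uniform unit vector in $\RR^j$ is at least $-C\log(2j)$. Hence the mean of $\log|x^T\Gamma y|$ is at least $\log\|\Gamma\|-C\log(2N)$. It follows that
\[
\EE\log\|\cG_\phi\|\le\Psi(1)+C\log(2N).
\]

It remains to bound $\Psi(1)$. Let $P_t$ be the orthogonal projection onto $e^{t\phi}\Lambda$. Then $P_t'=P_t^\perp\phi P_t+P_t\phi P_t^\perp$, and
\[
\Psi'(t)=\tr(P_t\phi)-\sum_n\phi_n,\qquad\Psi''(t)=2\|P_t^\perp\phi P_t\|^2_{\HS}.
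\]
Let $\mathbb J$ rotate each plane by a right angle. It commutes with $\phi$, and $\Lambda^\perp=\mathbb J\Lambda$. Therefore $\tr(P_0\phi)=\tr(P_0^\perp\phi)=\sum_n\phi_n$, and $\Psi(0)=\Psi'(0)=0$. Also $(e^{t\phi}\Lambda)^\perp=\mathbb Je^{-t\phi}\Lambda$, so $\Psi''(t)=2\|B_t\|_{\HS}^2$. Taylor's formula proves \eqref{e:main}.
\end{proof}

The lemma just used says that Lagrangian subspaces maximize the mean logarithmic determinant among all subspaces of dimension $N$.

\begin{lemma}\label{l:detineq}
Let $Y$ be a real $2N\times N$ matrix.
\begin{enumerate}
\item We have $\EE\log|\det\Theta Y|\le\frac12\log\det(Y^TY)-N\log2$.
\item If the columns of $Y$ are an orthonormal basis of a Lagrangian subspace, then equality holds. In this case $\PP(\|(\Theta Y)^{-1}\|>\lambda)\le N/\lambda$ for $\lambda\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove statement 1 by induction on $N$, using the formula
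\begin{equation}\label{e:ell}
\frac1\pi\int_0^\pi\log\sqrt{A^2\cos^2\theta+B^2\sin^2\theta}\,d\theta=\log\frac{A+B}2,\qquad A,B\ge0 .
\end{equation}
We may assume that the columns $y_j$ of $Y$ are orthonormal. The case $N=1$ is \eqref{e:ell} with $A=1$ and $B=0$.

For $N\ge2$, take a singular value decomposition of the last two rows of $Y$. After an orthogonal change of columns, the components of the $y_j$ in the last plane are $s_1e_1,s_2e_2,0,\dots,0$. Here $e_1,e_2$ are orthonormal and $0\le s_j\le1$. The components $y_j'$ in the other planes are then orthogonal. Their lengths are $t_1,t_2,1,\dots,1$, where $t_j=\sqrt{1-s_j^2}$.

Write $\nu_N=\cos\theta\,e_1+\sin\theta\,e_2$, and let $\Theta'$ correspond to the first $N-1$ planes. Expansion along the last row gives
\[
|\det\Theta Y|=\big|\det\Theta'\big(s_1\cos\theta\,y_2'-s_2\sin\theta\,y_1',\ y_3',\dots,y_N'\big)\big| .
\]
The new columns are orthogonal, and all but the first have unit length. By induction and \eqref{e:ell},
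\[
\EE\log|\det\Theta Y|\le-(N-1)\log2+\log\frac{s_1t_2+s_2t_1}2\le-N\log2,
\]
where the last step is the Cauchy--Schwarz inequality.

For statement 2, identify $\RR^{2N}$ with $\mathbb C^N$. Then $Y$ becomes a unitary matrix, and $\nu=\operatorname{diag}(\nu_n)$ is unitary as well. We have
\[
\Theta Y=\re(\bar\nu Y)=\tfrac12\bar\nu\,(1+\nu^2\bar YY^{-1})Y .
\]
The singular values are $|1+\zeta_j|/2$, where the $\zeta_j$ are the eigenvalues of the unitary matrix $\nu^2\bar YY^{-1}$. The law of this matrix is invariant under multiplication by $e^{i\theta}$. We average over $\theta$. For each $j$, the function $\log|1+e^{i\theta}\zeta_j|$ has mean zero, and $|1+e^{i\theta}\zeta_j|<2/\lambda$ with probability at most $1/\lambda$. Both claims follow.
\end{proof}

\section{Summary}\label{s:sum}

We have shown that a widening waveguide with a random corrugated wall undergoes an Anderson transition, for the exact wave equation and at fixed disorder. The critical growth of the width is $z^{1/3}$. Above it, the first mode carries power to infinity for every wall in the classes considered. Below it, backscattering returns all the power, and the field decays with stretched exponent $1-3\alpha$. This corresponds to a local localization length $D^{3+o(1)}$.

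The localization proof requires each groove to act as a single port. This is exact for filtered grooves, and asymptotically true for open grooves that narrow slowly. We do not prove localization for general rough sound soft walls. We also leave open the critical case $\alpha=1/3$, the nonadiabatic range $\alpha\ge1/2$, and the absence of singular spectrum in the transmitting regime.

\appendix

\section{Control of the field by the port data}\label{a:obs}

We prove Lemma \ref{l:obs}, first for $\phi=0$. Norms are in $L^2(\Omega_J)$ unless indicated, and a subscript such as $r<1$ restricts the domain. Put
\[
a=\max_{I_n\subset J}a_n,\qquad R=\min_JD,\qquad E=\|\nabla u\|_{r<1},\qquad Q=x+\cS+\sqrt a\,E .
\]

\paragraph{The grooves.}
Let $\bar u_n(r)=a_n^{-1/2}\int_{I_n}u\,dz$. Define $\bar F_n$ and $\bar G_n$ in the same way from $F$ and the vertical component of $G$. Testing \eqref{e:port} with functions of $r$ in one groove gives
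\[
(\bar u_n'-\bar G_n)'+k^2\bar u_n=-\bar F_n,\qquad(\bar u_n,\bar u_n'-\bar G_n)|_{r=-1}=X_n .
\]
Hence $\sum_n\sup|\bar u_n|^2\lesssim x^2+\cS^2$. The part $u^\perp$ with zero horizontal mean satisfies $\|u^\perp\|_{r<0}\le aE$. The trace inequality then gives
\[
\|u^\perp(\cdot,0)\|^2_{L^2(J)}\le\|u^\perp\|_{r<0}^2+2\|u^\perp\|_{r<0}E\lesssim aE^2 .
\]
We conclude that
\begin{equation}\label{e:A1}
\|u\|_{r<0}+\|u(\cdot,0)\|_{L^2(J)}\lesssim Q .
\end{equation}

\paragraph{The layer above the wall.}
For $0<r<R$, expand $u$ and $F$ in the orthonormal sine basis $\sigma_q(z)$ of $L^2(J)$, indexed by the wavenumber $q$. The coefficients satisfy
\[
u_q''-(q^2-k^2)u_q=-F_q .
\]

Let $\sigma=\sum b_q\sigma_q$, where the sum is over $q^2\le k^2+1$ and $\sum b_q^2=1$. Test \eqref{e:port} with $w=\sigma(Z)\rho(r)$, where $\rho=1$ for $r\le1$ and $\rho=0$ for $r\ge2$. The region $r>0$ contributes $-\sum b_qu_q'(0)$ to $\fa(u,w)-\int Fw$. In the grooves,
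\[
\|w\|_{r<0}+|\xi(w)|\lesssim1,\qquad\|\nabla w\|_{r<0}\lesssim\sqrt a .
\]
The last bound follows from the coarea formula, because almost every level curve of $Z$ in a groove has length at most $a$. With \eqref{e:A1}, we get
\[
\sum_{q^2\le k^2+1}|u_q'(0)|^2\lesssim Q^2 .
\]

For these $q$, the initial value problem gives
\[
\|u_q\|_{L^2(0,2)}\lesssim|u_q(0)|+|u_q'(0)|+\|F_q\|_{L^2(0,R)} .
\]
For the other $q$ we have $\kappa=\sqrt{q^2-k^2}\ge1$. Subtract from $u_q$ the convolution of $F_q1_{(0,R)}$ with $e^{-\kappa|r|}/(2\kappa)$. Choose $r_1\in(R-1,R)$ where the remainder is bounded by its $L^2$ norm, and apply the maximum principle on $(0,r_1)$. This gives
\[
\|u_q\|_{L^2(0,2)}\lesssim|u_q(0)|+\|F_q\|_{L^2(0,R)}+e^{-R/2}\|u_q\|_{L^2(0,R)} .
\]
Summing over $q$, we find $\|u\|_{r<2}\lesssim Q+e^{-R/2}\|u\|$.

Testing \eqref{e:port} with $\rho^2u$ gives $E\lesssim\|u\|_{r<2}+x+\cS$. All constants so far depend only on $K$. So for $a\le a_o(K)$ we can absorb the term $\sqrt a\,E$, and obtain
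\begin{equation}\label{e:A2}
\|u\|_{H^1(r<1)}\lesssim x+\cS+e^{-R/2}\|u\| .
\end{equation}

\paragraph{The main channel.}
The two upper corners of $\Omega_J$ are convex, so $u\in H^2$ for $r>1/4$ \cite{Gri}. Let $\vartheta(r)$ be a smooth nonnegative function, equal to $0$ for $r\le1/2$ and to $1$ for $r\ge1$. Put $h(r)=\vartheta(r)(r-W)$. Multiplying $\Delta u+k^2u=-F$ by $2hu_r+h'u$ gives the Rellich identity
\[
2\int h'u_r^2=\int_{r=D(z)}h\,\mathrm n_r|\partial_{\mathrm n}u|^2+\int F(2hu_r+h'u)-\int h''uu_r ,
\]
where $\mathrm n$ is the outer normal. The boundary term is nonpositive, because $h\le0$ there. We have $h'=1$ for $r\ge1$, and $|h|+|h'|+|h''|\lesssim W$. Poincar\'e's inequality gives $\|u\|\lesssim W\|u_r\|$. Hence
\[
\|u_r\|^2\lesssim W\big(\|u\|_{H^1(r<1)}+\cS\big)^2+W\cS\|u_r\| .
\]
We insert \eqref{e:A2}. For large $W$ the exponentially small term is absorbed, and we obtain the second bound of the lemma. The first follows from \eqref{e:A2}. The third follows from $\|\nabla u\|\lesssim\|u\|+x+\cS$, which is \eqref{e:port} with $w=u$.

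\paragraph{The weight.}
By \eqref{e:comm}, with an integration by parts in $r>0$, the function $U=e^\phi u$ satisfies \eqref{e:port} with data $e^\phi X$. Its source has size $\lesssim\cS+s\|U\|_{H^1}$. Since $sW^2\le1/W$, the extra term is absorbed in the third bound. The source then has size $\lesssim\cS+W^{-3/2}x$, which gives the other two bounds. \qed

\section{Derivation of the coupling estimate}\label{a:coup}

We prove Lemma \ref{l:HS}. Let $u,v$ be source free solutions with data $X,X'$, normalized by $|e^{t\phi}X|=|e^{-t\phi}X'|=1$. Put $U=e^{t\phi}u$ and $V=e^{-t\phi}v$. By Lemma \ref{l:obs},
\begin{equation}\label{e:B1}
\|U\|_{H^1(r<1)}\lesssim1,\quad\|U_r\|\lesssim W^{1/2},\quad\|U\|_{H^1}\lesssim W^{3/2},\quad\|(\Delta+k^2)U\|_{r>0}\lesssim W^{-3/2}.
\end{equation}
The last norm is bounded by a multiple of $s\|U\|_{H^1}$. The same estimates hold for $V$. From \eqref{e:port} and \eqref{e:comm},
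\[
B_t(e^{t\phi}X,e^{-t\phi}X')=\fa(u,\phi v)-\fa(v,\phi u)=\int\nabla\phi\cdot\big(V\nabla U-U\nabla V-2tUV\nabla\phi\big).
\]

A form of operator norm $O(sW)$ on spaces of dimension $N$ has squared Hilbert--Schmidt norm $O(s^2NW^2)$. We may discard such forms. Let $\tilde U=\vartheta U$ and $\tilde V=\vartheta V$, with $\vartheta$ as in appendix \ref{a:obs}. By \eqref{e:B1},
\[
B_t=\int\phi'(\tilde U_z\tilde V-\tilde V_z\tilde U)+O(s).
\]
By symmetry, it suffices to treat $\int\phi'\tilde U_z\tilde V$.

\paragraph{Mode decomposition.}
Let $\mu_j=\pi j/D(z)$ and $y_j=\sqrt{2/D}\,\sin\mu_jr$. With brackets denoting integration over $0<r<D(z)$, put
\[
u_j=\langle\tilde U,y_j\rangle,\qquad q_j=\langle\tilde U_z,y_j\rangle,\qquad v_j=\langle\tilde V,y_j\rangle .
\]
Our form is $\sum_j\int_J\phi'q_jv_j\,dz$, and
\begin{equation}\label{e:B2}
\sum_j\int_J\mu_j^2v_j^2\,dz=\|\tilde V_r\|^2\lesssim W .
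\end{equation}
The terms with $j>W^2$ contribute $\lesssim s\|\tilde U_z\|\,W^{-1}\|\tilde V_r\|\lesssim sW$, so we discard them.

We claim that for $j\le W^2$ and some $c>0$,
\begin{equation}\label{e:B3}
\sup_{z\in J}q_j(z)^2\lesssim\Gamma_j:=1+j^2/W^2+W1_{\{j\ge cW\}} .
\end{equation}
Assume this for the moment. For fixed $X$, the sum of the squared values of the remaining form, over an orthonormal basis in the second variable, is the squared norm of a linear functional. By \eqref{e:B2}, it is
\[
\lesssim s^2W\sum_{j\le W^2}\int_J\mu_j^{-2}q_j^2\,dz .
\]
Similarly, $q_j(z)$ is a linear functional of $e^{t\phi}X$. So the sum of $q_j(z)^2$ over an orthonormal basis in the first variable is $\lesssim\Gamma_j$. The squared Hilbert--Schmidt norm is therefore
\[
\lesssim s^2W|J|\sum_{j\le W^2}\frac{W^2}{j^2}\Gamma_j\lesssim s^2|J|W^3 .
\]
Since $|J|\le N$, this proves the lemma.

\paragraph{The mode amplitudes.}
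It remains to prove \eqref{e:B3}. Write $\beta_j^2=k^2-\mu_j^2$, which may have either sign. Then
\[
u_j'=q_j+g_j,\qquad q_j'=-\beta_j^2u_j+h_j,\qquad u_j(z_\pm)=0,
\]
where
\[
g_j=\langle\tilde U,\partial_zy_j\rangle,\qquad h_j=\langle\tilde U_z,\partial_zy_j\rangle+\langle(\Delta+k^2)\tilde U,y_j\rangle .
\]
Set $\mu=j/W$ and $\lambda=W^{3/2}/j$, so that $\mu^2\lambda^2=W$. The bound on $D'$ gives $\|\partial_zy_j\|_{L^2(0,D)}\lesssim jW^{-3}$. The commutator $[\Delta,\vartheta]U$ has norm $\lesssim1$. It is supported in $r\le1$, where $|y_j|\lesssim\lambda^{-1}$. So \eqref{e:B1} gives, in $L^2(J)$,
\[
\|u_j\|\lesssim\lambda,\qquad\|g_j\|+\|h_j\|\lesssim\lambda^{-1}.
\]
Integration by parts gives $\|q_j\|^2=\int_J(\beta_j^2u_j^2-h_ju_j-g_jq_j)$. Since $\beta_j^2\le k^2$, it follows that $\|q_j\|\lesssim\lambda+\lambda^{-1}$.

The energy $e_j=q_j^2+\beta_j^2u_j^2$ satisfies
\[
e_j'=2q_jh_j+2\beta_j^2u_jg_j+(\beta_j^2)'u_j^2,\qquad|(\beta_j^2)'|\lesssim\mu^2W^{-3}.
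\]
Hence $\int_J|e_j'|\lesssim1+\mu^2$ and $\int_J|e_j|\lesssim W^3+\mu^2$. Because $|J|\ge W^3$, we get $\sup|e_j|\lesssim1+\mu^2$.

If $j<cW$ with $c$ small, then $\beta_j^2\ge0$ on $J$, and $q_j^2\le e_j$. For the other $j$, which include the turning and evanescent modes, we use
\[
\sup\mu_j^2u_j^2\lesssim\mu^2\|u_j\|\,\|u_j'\|\lesssim\mu^2(\lambda^2+1)=W+\mu^2,
\]
together with $q_j^2\le|e_j|+\mu_j^2u_j^2$. This proves \eqref{e:B3}. \qed

\end{document}
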